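\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\fr{{\mathfrak r}}
\def\fP{{\mathfrak P}}
\def\fV{{\mathfrak V}}
\def\X{{\mathfrak X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\CE}{CE}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
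\newtheorem{example}[theorem]{Example}

\title{On the homotopy type of Poisson reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homological (BFV) reduction replaces a reduced Poisson manifold $(B,\pi)$ by a homotopy Poisson algebra with degree zero cohomology $C^\infty(B)$. We classify these algebras for regular constraints whose gauge orbits have finite Betti numbers and are the fibers of a bundle $C\to B$. A complete invariant is $(B,\pi)$ together with the de Rham algebra of $C$, base changed to the Poisson complex of $B$. For symplectic $B$, this is the fiberwise real homotopy type of $C\to B$. For group actions we obtain an explicit minimal model, whose higher brackets are built from Chern-Weil forms evaluated on hamiltonian vector fields. In particular, the algebras of Kostant-Sternberg and of Carvalho are formal if and only if the characteristic classes of $C\to B$ vanish in Poisson cohomology.
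\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The BFV formalism adjoins ghosts and antighosts to the observables of a constrained system, so that the reduced Poisson algebra appears as the degree zero cohomology of a much larger object. Kostant-Sternberg \cite{KS} built this object for hamiltonian actions, and Stasheff \cite{Stasheff} and Sch\"atz \cite{Schatz1} did so for general first class constraints. In these cases it is a differential graded Poisson algebra. Other models carry infinitely many brackets. Among them are the algebra of a coisotropic submanifold found by Oh-Park \cite{OP} and Cattaneo-Felder \cite{CF}, the models of Lyakhovich-Sharapov \cite{LS} for weak Poisson structures, and the algebra
$$\cK_{\g,\h}=C^\infty(M)\otimes\textstyle\bigwedge^\bullet\g^*\otimes\bigwedge^\bullet\h$$
that Carvalho \cite{Carvalho} attached to the generalized hamiltonian data of Cattaneo-Zambon \cite{CZ2}.

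The construction of these algebras is well understood. Their independence of auxiliary choices was established in \cite{CS, CZ1, Schatz2}, explicit formulas for the brackets are given in \cite{Vitagliano, GT, Geudens}, and there are recent extensions to shifted coisotropics (\cite{AM}) and Courant algebroids (\cite{BC}). Here we ask what the resulting algebra \emph{is}: what does it remember besides the reduced space, and when do two different reductions produce the same one? We know of no earlier answer, even for the algebra of Kostant-Sternberg. For a free and proper action of a connected group $G$ with reduced space $B$, the cohomology is just $C^\infty(B)\otimes H^\bullet(G)$, so any further information must lie in the higher brackets.

We answer both questions in the regular case. We use the term \emph{BFV algebra} for any homotopy Poisson algebra of ghosts and antighosts such that
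\begin{itemize}
\item the constraints cut out a submanifold $C$ transversally;
\item the gauge orbits are the fibers of a bundle $p:C\to B$, and have finite Betti numbers.
\end{itemize}
The precise notion, and that of equivalence, are in Definitions \ref{def: BFV} and \ref{def: equivalence}. The base $B$ inherits a Poisson structure $\pi$, and evaluation on hamiltonian vector fields is a morphism of differential graded algebras $\rho:(\Omega(B),d)\to(\X(B),d_\pi)$ from forms to multivector fields. We can therefore form
$$\Omega(C)_\pi\coloneqq\X(B)\otimes_{\Omega(B)}\Omega(C),$$
which is the cochain algebra of the Lie algebroid $T^*B\times_{TB}TC$. We regard it only as a commutative differential graded algebra over $\X(B)$, with no brackets. Our main result is the following.

\begin{theorem}\label{thm: main}
Let $\cK$ and $\cK'$ be BFV algebras, with gauge fibrations $C\to(B,\pi)$ and $C'\to(B',\pi')$. Then $\cK$ and $\cK'$ are equivalent if and only if there is a Poisson diffeomorphism $B\cong B'$ under which $\Omega(C)_\pi$ and $\Omega(C')_{\pi'}$ are fiberwise quasi-isomorphic.
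\end{theorem}

If $B$ is symplectic, then $\Omega(C)_\pi=\Omega(C)$. The BFV algebra then determines, and is determined by, the reduced symplectic manifold and the fiberwise real homotopy type of the constraint manifold over it.

For group actions the answer is explicit. Write $H^\bullet(G)=\bigwedge(\eta_1,\dots,\eta_r)$, with $\eta_\alpha$ of degree $2m_\alpha-1$. Let $c_\alpha\in\Omega^{2m_\alpha}(B)$ be the corresponding Chern-Weil forms of the principal bundle $C\to B$.

\begin{theorem}\label{thm: groups}
Let $\cK_{\g,\h}$ be the homotopy Poisson algebra of regular and compatible reduction data in the sense of \cite{Carvalho}, with $G$ and $B=C/G$ connected. Then:
\begin{enumerate}
\item $\cK_{\g,\h}$ is equivalent to $C^\infty(B)\otimes H^\bullet(G)$, with zero differential and with the charge \eqref{eq: minimal charge}. In this model
$$\ell_{2m_\alpha+1}(f_1,\dots,f_{2m_\alpha},\eta_\alpha)=\pm\,c_\alpha(X_{f_1},\dots,X_{f_{2m_\alpha}}),\qquad f_i\in C^\infty(B).$$
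\item Its equivalence class determines, and is determined by, the isomorphism class of the pair consisting of $(B,\pi)$ and the Koszul algebra $\X(B)\otimes\bigwedge(\eta_1,\dots,\eta_r)$ with $\eta_\alpha\mapsto\rho(c_\alpha)$.
\item It is formal if and only if all the classes $[\rho(c_\alpha)]$ vanish in the Poisson cohomology $H^\bullet_\pi(B)$.
\end{enumerate}
\end{theorem}

Here \emph{formal} means equivalent to its cohomology, regarded as a graded Poisson algebra. The classes $[\rho(c_\alpha)]$ are the Poisson-Chern-Weil classes studied in \cite{Fernandes}. Already the Kostant-Sternberg algebra of the reduction of $\mathbb C^2$ to $\mathbb{CP}^1$ is not formal.

The proof of Theorem \ref{thm: main} has three parts. First, the brackets with all but one argument in $C^\infty(B)$ assemble into a differential, and we show that the resulting invariant is $\Omega(C)_\pi$. To compute it, we put the brackets in a normal form given by a Legendre transform of the de Rham differential of $C$. The idea of producing higher Poisson brackets by Legendre transform is due to Khudaverdian-Voronov (\cite{KV}).

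The second part is the main one: the remaining brackets carry no further information. The Legendre transform uses covariant data on $B$, while the invariant only sees derivatives along hamiltonian vector fields, so an isomorphism of invariants need not lift to the data defining the brackets. We show that the homological vector field of the charge becomes linear in suitable coordinates, in which it depends only on the invariant. A Moser argument on the shifted cotangent bundle then compares the two symplectic forms. It is modeled on the uniqueness arguments for coisotropic embeddings and coupling structures (\cite{Gotay, Vorobjev}).

The third part turns quasi-isomorphisms into isomorphisms, by means of a fiberwise version of Sullivan's minimal models (\cite{Sullivan}; see \cite{GHT} for local systems of such models). No nilpotence assumption on the orbits or on the monodromy is needed. Singular levels, and gauge foliations without a smooth leaf space, are not covered by our results.

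The sections are arranged as follows. In $\S$\ref{sec: HP} we fix a language for homotopy Poisson algebras, and in $\S$\ref{sec: BFV} we define BFV algebras and prove a lifting property. The three parts of the proof occupy $\S$\ref{sec: Legendre}, $\S$\ref{sec: Moser} and $\S$\ref{sec: minimal}. In $\S$\ref{sec: type} we deduce the two theorems, and then discuss coisotropic submanifolds, torus actions and some examples.

\section{Homotopy Poisson algebras}\label{sec: HP}

In this section, we recall homotopy Poisson algebras in a form that keeps Koszul signs out of sight. Algebras are real, unital, $\bZ$-graded and graded commutative. Partial derivatives are left derivatives, and repeated indices are summed.

\subsection{Brackets as formal maps}
Let $R=\bR\oplus\fr$ range over finite-dimensional algebras with $\fr$ a nilpotent ideal, and put $\cA_R\coloneqq\cA\otimes R$. A \emph{point} of an algebra $\cA$ is an element $a\in\cA\otimes\fr$ of degree one. A sequence of graded symmetric maps $P_k:\cA[1]^{\otimes k}\to\cA'[1]$ is the same thing as a \emph{formal map}
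$$P(a)=\sum_k\tfrac1{k!}P_k(a,\dots,a),$$
natural in $R$. Its derivative at $a$ is $T_aP\coloneqq\sum_k\frac1{k!}P_{k+1}(a,\dots,a,\,\cdot\,):\cA_R\to\cA'_R$.

\begin{definition}
A \emph{homotopy Poisson structure} on $\cA$ is a formal map $S$ from $\cA$ to itself, with values of degree two, such that $S(0)=0$, each $T_aS$ is a derivation, and
$$T_aS(S(a))=0.$$
A \emph{morphism} $(\cA,S)\to(\cA',S')$ is a formal map $F$, with values of degree one, such that $F(0)=0$, each $T_aF$ is an algebra morphism, and $T_aF(S(a))=S'(F(a))$.
\end{definition}

The Taylor coefficients of $S$ are the brackets $\ell_k$, and $\partial\coloneqq\ell_1$ is the differential. As maps on $\cA^{\otimes k}$, the degree of $\ell_k$ is $2-k$ and that of $F_k$ is $1-k$. We call $F$ a quasi-isomorphism if $F_1$ is one. These are the flat $P_\infty$-algebras of \cite{CF}, with the morphisms of \cite{BCSX}. The formulation through multiplicative derivatives follows Voronov (\cite{Voronov2}).

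A Poisson manifold $(B,\pi)$ corresponds to $S(f)=\frac12\pi^{ij}\partial_if\,\partial_jf$ on $C^\infty(B)$. The opposite sign convention would affect none of our statements.

\subsection{Charges}\label{subsec: charges}
A \emph{multivector} on $\cA$ is a formal map $P$ from $\cA$ to itself whose derivatives are derivations. If $H$ is a multivector with values of degree one, vanishing to second order at $0$, its time one flow $\exp H$ is an invertible formal map. The derivatives of $\exp H$ are algebra automorphisms, since they solve a linear differential equation whose coefficient is a derivation.

Suppose $\cA$ has coordinates $q^I$. Let $\xi_I$ be the conjugate momenta on the shifted cotangent bundle, with Liouville form $\lambda=dq^I\xi_I$ and symplectic form $\omega=d\lambda$. A function $P(q,\xi)$, formal in the momenta, gives the multivector $P(a)\coloneqq P(q,\partial a/\partial q)$. Up to sign, the Poisson bracket of functions is the commutator of the corresponding formal vector fields (\cite{Voronov1, Voronov2}). Thus a homotopy Poisson structure is a \emph{charge}, that is, a degree two function vanishing on the zero section with $\{S,S\}=0$. Charges related by the hamiltonian flow of an $H$ as above give isomorphic structures.

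For a formal map $P$, define its derivative $S\cdot P$ along $S$ by
$$P(a+\epsilon S(a))=P(a)+\epsilon\,(S\cdot P)(a),$$
where $\epsilon$ is a parameter of degree $-1$. The commutator with $S$ is the square zero operator
\begin{equation}\label{eq: QS}
(Q_SP)(a)=T_aS(P(a))-(S\cdot P)(a).
\end{equation}
On functions of $(q,\xi)$ it is the hamiltonian vector field of $S$, given by
\begin{equation}\label{eq: QS coordinates}
(Q_Sq^I)(a)=T_aS(q^I),\qquad Q_S\xi_I=-(-1)^{|q^I|}\,\partial S/\partial q^I.
\end{equation}

\subsection{Smoothness of derivations}
Call $\cA$ \emph{jet-determined} if $\bigcap_{\fm,n}\fm^n=0$, where $\fm$ runs over the kernels of all algebra morphisms $\cA\to\bR$. Function algebras of graded manifolds have this property, even with infinitely many generators of positive degree.

Let $E\to M$ be a graded vector bundle of finite rank, concentrated in odd degrees, and let $\cK=\Gamma(\bigwedge E)$. Write $\Omega^1_\cK$ for its module of smooth one-forms. It is finitely generated and projective, with local basis $dq^I$.

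\begin{lemma}\label{lem: smooth}
If $\cA$ is jet-determined and $\phi:\cK\to\cA$ is an algebra morphism, then every derivation $Y:\cK\to\cA$ along $\phi$ factors uniquely through $d:\cK\to\Omega^1_\cK$.
\end{lemma}

\begin{proof}
Exact forms generate $\Omega^1_\cK$, so we must show that $\sum dh_i\,g_i=0$ implies $\sum Y(h_i)\phi(g_i)=0$. For $\fm$ as above, $\phi^{-1}(\fm)$ is the ideal $\fm_x$ of a point $x\in M$, and $Y(\fm_x^{n+1})\subset\fm^n$. By Taylor's formula, $Y(h)\equiv Y(q^I)\phi(\partial_Ih)$ modulo $\fm^n$. Hence the sum lies in $\fm^n$ for all $\fm$ and $n$.
\end{proof}

\section{BFV algebras}\label{sec: BFV}

In this section, we specify the algebras to be classified, and show that maps out of them can be corrected so as to respect all brackets.

\subsection{Regular constraints}
A \emph{gauge fibration} is a locally trivial bundle $p:C\to B$, with connected base, whose fiber is connected and has finite Betti numbers. We write $\Omega_p$ for the de Rham algebra along the fibers. Its cohomology is the module of sections of the vector bundle with fibers $H^\bullet(p^{-1}(b))$.

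\begin{definition}\label{def: BFV}
Let $E_1$ and $E_{-1}$ be vector bundles over a manifold $M$, placed in degrees $1$ and $-1$. A \emph{BFV algebra} is the algebra $\cK=\Gamma(\bigwedge E_1\otimes\bigwedge E_{-1})$ with a homotopy Poisson structure such that:
\begin{enumerate}
\item the component $\Gamma(E_{-1})\to C^\infty(M)$ of $\partial$ is a section $J$ of $E_{-1}^*$ transverse to zero;
\item the quotient of $(\cK,\partial)$ by the differential ideal generated by $\Gamma(E_{-1})$ is $\Omega_p$, for a gauge fibration $p$ on $C\coloneqq J^{-1}(0)$.
\end{enumerate}
\end{definition}

For $\cK_{\g,\h}$, the bundles are trivial with fibers $\g^*$ and $\h$. The quotient is the Chevalley-Eilenberg algebra $C^\infty(C)\otimes\bigwedge\g^*$, which is $\Omega_p$ for $p:C\to C/G$. The algebra of Kostant-Sternberg is the case $\h=\g$ of a hamiltonian action. The algebras of \cite{Schatz1}, and those of \cite{OP, CF} with $E_{-1}=0$, are BFV algebras when $C$ is coisotropic in a symplectic manifold and its characteristic foliation is a gauge fibration.

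The projection $\cK\to\Omega_p$ is a quasi-isomorphism. Indeed, filter both algebras by the powers of the ideal generated by $E_1$. The filtration is finite, and the associated graded differential on $\cK$ is the Koszul differential of the transverse section $J$. In particular $H^0(\cK)=C^\infty(B)$, and $\ell_2$ induces the reduced Poisson structure $\pi$.

\begin{definition}\label{def: equivalence}
A homotopy Poisson algebra is \emph{admissible} if it is a BFV algebra, or if it is non-negatively graded and jet-determined. Two admissible algebras are \emph{equivalent} if they are joined by a finite chain of quasi-isomorphisms, in either direction, between admissible algebras.
\end{definition}

Admissibility keeps the intermediate terms within smooth geometry. We make no claim about chains through arbitrary abstract algebras.

\subsection{A lifting property}

\begin{proposition}\label{prop: lifting}
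Let $(\cK,S)$ be a BFV algebra, and let $(\cA,S')$ be a non-negatively graded, jet-determined homotopy Poisson algebra. Let $\phi:\cK\to\cA$ be a morphism of differential graded algebras that preserves the brackets on $H^0$. Then there is a morphism $F:\cK\to\cA$ with $F_1=\phi$.
\end{proposition}

\begin{proof}
Let $\Der^k$ be the complex of graded symmetric $k$-linear maps from $\cK[1]$ to $\cA[1]$ that are derivations along $\phi$ in each argument. We grade them as maps $\cK^{\otimes k}\to\cA$. By Lemma \ref{lem: smooth}, this is $\Hom_\cK(\Sym^k(\Omega^1_\cK[1]),\cA)$, up to a shift. We claim that
\begin{equation}\label{eq: Der}
H^n(\Der^k)\cong\X^k(B)\otimes_{C^\infty(B)}H^n(\cA),
\end{equation}
where the isomorphism is evaluation on cocycles of degree zero.

Since $\cA^{<0}=0$, the map $\phi$ factors through $\Omega_p$. Consider the maps of differential graded $\Omega_p$-modules
$$\Omega_p\otimes_\cK\Omega^1_\cK\longrightarrow\Omega^1_{\Omega_p}\longleftarrow\Omega_p\otimes_{C^\infty(B)}\Omega^1(B).$$
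Modulo the nilpotent ideal $\Omega_p^{>0}$, they become the quasi-isomorphisms of complexes of vector bundles on $C$
$$\big[E_{-1}\xrightarrow{dJ}T^*M\to(\ker dp)^*\big]\longrightarrow\big[T^*C\to(\ker dp)^*\big]\longleftarrow p^*T^*B.$$
So each of the two cones has a contracting homotopy modulo $\Omega_p^{>0}$. Lift it to an $\Omega_p$-linear map $h$. Then $[\partial,h]$ is invertible, and $h[\partial,h]^{-1}$ contracts the cone. Both maps are therefore homotopy equivalences. They remain so after taking symmetric powers and maps into $\cA$, which proves \eqref{eq: Der}.

We construct $F$ order by order. Let $m:\cA\otimes\cK\to\cA$ be given by $m(b\otimes c)=b\,\phi(c)$. We look for $F=m\circ u|_\cK$, where $u$ is a composite of flows of multivectors on $\cA\otimes\cK$, so that each $T_aF$ is automatically multiplicative. Start with $u=\mathrm{id}$, and define the defect $O$ by
$$\epsilon\,O(a)=F(a)+\epsilon S'(F(a))-F(a+\epsilon S(a)).$$
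This is a difference of two formal maps that have multiplicative derivatives and agree modulo $\epsilon$. Hence $T_aO$ is a derivation along $T_aF$.

Suppose that $O$ vanishes below order $k$, where $k\ge2$. Then $O_k\in\Der^k$ has degree $2-k$. As for any $L_\infty$-morphism defined up to order $k-1$, the obstruction $O_k$ is a cocycle, and adding $H$ to $F_k$ changes it by the coboundary of $H$. By \eqref{eq: Der}, its class vanishes for $k\ge3$. For $k=2$ the class is the difference of the two brackets on $H^0$, so it vanishes as well.

Choose $H\in\Der^k$ whose coboundary cancels $O_k$. Since $\Omega^1_\cK$ is finitely generated and projective, $H=m\circ\widetilde H|_\cK$ for an $\cA$-linear multivector $\widetilde H$ on $\cA\otimes\cK$ of order $k$. Replacing $u$ by $u\circ\exp\widetilde H$ adds $H$ to $F_k$ and leaves the lower coefficients unchanged. This completes the induction.
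\end{proof}

\section{Brackets and differentials}\label{sec: Legendre}

In this section, we pass from brackets to a differential and back, and obtain one implication of Theorem \ref{thm: main}.

\subsection{Algebras over the reduced space}
Fix $(B,\pi)$. We abbreviate $\Omega\coloneqq\Omega(B)$ and $\X\coloneqq\X(B)$, and write $\otimes_B$ and $\Sym_B$ for operations over $C^\infty(B)$. In coordinates, with $\theta^j=dx^j$ and $\zeta_j=\partial/\partial x^j$ the odd generators of $\Omega$ and $\X$, we have
$$\pi=\tfrac12\pi^{ij}\zeta_i\zeta_j,\qquad\rho(\theta^j)=d_\pi x^j=\pi^{ij}\zeta_i,\qquad d_\pi\zeta_j=-\partial_j\pi.$$
We put $X_f=\pi^\sharp(df)=\{f,\cdot\}$.

Let $\Lambda$ be either $\Omega$ or $\X$. By a \emph{$\Lambda$-algebra} we mean a differential graded algebra $(\Lambda\otimes_B\cA,D)$, where $\cA$ is a non-negatively graded $C^\infty(B)$-algebra and $D$ extends the differential of $\Lambda$. Its \emph{fiber} $(\cA,\partial)$ is the quotient by $\Lambda^{>0}$. Morphisms are $\Lambda$-linear, and need not preserve the subalgebra $\cA$. A morphism is a \emph{fiberwise quasi-isomorphism} if it induces a quasi-isomorphism of fibers. Two $\Lambda$-algebras are \emph{fiberwise quasi-isomorphic} if they are joined by a chain of these.

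An $\Omega$-algebra $\cE=(\Omega\otimes_B\cA,D)$ gives an $\X$-algebra with the same fiber,
$$\cE_\pi\coloneqq\X\otimes_\Omega\cE=(\X\otimes_B\cA,D_\pi),$$
and we also write $\rho$ for the map $\cE\to\cE_\pi$. For a gauge fibration, the choice of a complement to $\ker dp$ gives $\Omega(C)=\Omega\otimes_B\Omega_p$. Thus $\Omega(C)$ is an $\Omega$-algebra with fiber $\Omega_p$.

\subsection{From brackets to a differential}
Let $(\cA,S)$ be non-negatively graded and jet-determined, with $H^0(\cA)=C^\infty(B)$ as a Poisson algebra. Then $C^\infty(B)$ is a subalgebra of $\cA$. For degree reasons, $S$ restricts on it to the structure defined by $\pi$.

Consider the algebra of all formal maps from $C^\infty(B)$ to $\cA$, under the pointwise product. Formula \eqref{eq: QS}, restricted to points $f$ of $C^\infty(B)$, defines a square zero derivation $Q_S$ of this algebra. By Lemma \ref{lem: smooth}, the maps whose Taylor coefficients are derivations in each argument form the subalgebra $\X\otimes_B\cA$. Here $b\in\cA$ is a constant map, and a vector field $X$ is the map $f\mapsto X(f)$.

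On $\X$ we have $Q_S=d_\pi$. On $\cA$ we have
\begin{equation}\label{eq: CE}
(Q_Sb)(f)=T_fS(b)=\sum_k\tfrac1{k!}\ell_{k+1}(f,\dots,f,b),
\end{equation}
which is again a sum of multiderivations. We obtain an $\X$-algebra with fiber $(\cA,\partial)$,
$$\CE(\cA)\coloneqq(\X\otimes_B\cA,Q_S).$$

\begin{lemma}\label{lem: functorial}
Let $F:\cA\to\cA'$ be a morphism of such algebras, with $F_1$ the identity on $C^\infty(B)$. Then $(F_*P)(f)\coloneqq T_fF(P(f))$ defines a morphism $\CE(\cA)\to\CE(\cA')$ which induces $F_1$ on fibers.
\end{lemma}

\begin{proof}
For $k\geq2$, the map $F_k$ has negative degree, so it vanishes when all arguments lie in $C^\infty(B)$. Hence $F(f)=f$, and $T_fF$ is a $C^\infty(B)$-linear algebra morphism.

Take $g,h\in C^\infty(B)$, and differentiate $T_aF(gh)=T_aF(g)\,T_aF(h)$ at $a=f$ in the direction of $b\in\cA$. This shows that $F_{k+1}(f_1,\dots,f_k,b)$ is a derivation in each $f_i$. So $F_*$ is an $\X$-linear algebra morphism into $\X\otimes_B\cA'$.

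Finally, differentiating $F(a+\epsilon S(a))=F(a)+\epsilon S'(F(a))$ at $a=f$ gives
$$(S\cdot TF)(f)+T_fF\circ T_fS=T_fS'\circ T_fF.$$
By \eqref{eq: QS}, this says that $Q_{S'}F_*=F_*Q_S$.
\end{proof}

\subsection{A Legendre transform}
Let $\cE=(\Omega\otimes_B\cA,D)$ be an $\Omega$-algebra, and let $a$ be a point of $\cA$. There is a unique morphism of $\cA_R$-algebras $e_a:\X\otimes_B\cA_R\to\cA_R$ such that
\begin{equation}\label{eq: ea}
e_a(X)=e_a\big(\rho(\iota_XDa)\big),\qquad X\in\X^1.
\end{equation}
Indeed, such a morphism is freely determined by its values on $\X^1$. The right-hand side modulo $\fr^{n+1}$ depends only on $e_a$ modulo $\fr^n$, so \eqref{eq: ea} is solved by iteration. Define
$$W_a\coloneqq D_\pi a-\pi,\qquad S(a)\coloneqq e_a(W_a).$$
The next proof shows that $S(a)$ is a critical value of $W_a$, viewed as a function of the $\zeta_j$.

\begin{proposition}\label{prop: Legendre}
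The pair $\cL(\cE)\coloneqq(\cA,S)$ is a homotopy Poisson algebra with differential $\partial$, and
\begin{equation}\label{eq: envelope}
T_aS(b)=e_a(D_\pi b),\qquad b\in\cA_R.
\end{equation}
On $C^\infty(B)$, the structure $S$ is that of $\pi$. If $\cA$ is jet-determined and $H^0(\cA)=C^\infty(B)$, then $\CE(\cL(\cE))=\cE_\pi$.
\end{proposition}

\begin{proof}
For $\alpha\in\Omega^1(B)$ and $X=\pi^\sharp\alpha$ we have $\iota_\alpha\circ\rho=\rho\circ\iota_X$ and $\iota_\alpha\pi=X$. So $\iota_\alpha W_a=\rho(\iota_XDa)-X$, which $e_a$ annihilates. With $I\coloneqq\ker e_a$, Taylor's formula in the variables $\zeta_j-e_a(\zeta_j)$ now gives
\begin{equation}\label{eq: critical}
W_a-S(a)\in I^2.
\end{equation}

When $a$ varies to first order, $e_a$ varies by an $\cA_R$-linear derivation along $e_a$. By \eqref{eq: critical}, such a derivation kills $W_a$. So only the variation of $W_a$ contributes to $T_aS$, and \eqref{eq: envelope} follows. In particular $T_aS$ is a derivation, and $T_0S=\partial$ because $e_0$ is reduction modulo $\X^{>0}$.

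We have $D_\pi W_a=-d_\pi\pi=0$ and $D_\pi(I^2)\subset I$. Therefore
$$T_aS(S(a))=e_aD_\pi\big(S(a)-W_a\big)=0.$$

For a point $f$ of $C^\infty(B)$, equation \eqref{eq: ea} reads $e_f(X)=X(f)$. This gives $S(f)=\frac12\pi^{ij}\partial_if\,\partial_jf$. Comparing \eqref{eq: CE} with \eqref{eq: envelope} gives the last assertion.
\end{proof}

\begin{remark}\label{rem: strict}
Suppose that a morphism $\cE\to\cE'$ of $\Omega$-algebras has the form $1\otimes\phi$, for some $\phi:\cA\to\cA'$. By uniqueness in \eqref{eq: ea}, the map $\phi$ preserves all brackets, so it is a morphism $\cL(\cE)\to\cL(\cE')$.
\end{remark}

The algebra $\cL(\Omega(C))$ is a BFV algebra without antighosts, with underlying algebra $\Omega_p$. For symplectic $B$, its brackets should be compared with the formulas in \cite{OP, Vitagliano, Geudens}. Proposition \ref{prop: lifting}, applied to $\cK\to\Omega_p$, shows that it is a normal form.

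\begin{corollary}\label{cor: normal form}
Every BFV algebra $\cK$ admits a quasi-isomorphism $\cK\to\cL(\Omega(C))$.
\end{corollary}

\begin{proposition}\label{prop: necessity}
If two BFV algebras are equivalent, then there is a Poisson diffeomorphism $B\cong B'$ under which $\Omega(C)_\pi$ and $\Omega(C')_{\pi'}$ are fiberwise quasi-isomorphic.
\end{proposition}

\begin{proof}
Take a chain of quasi-isomorphisms joining them. For each term $\cA$, let $\cA^+$ be the normal form of Corollary \ref{cor: normal form} if $\cA$ is a BFV algebra, and let $\cA^+=\cA$ otherwise. An arrow $\cA_1\to\cA_2$ gives a quasi-isomorphism $\cA_1\to\cA_2^+$. If $\cA_1$ is a BFV algebra, the linear part of this map factors through $\cA_1^+$, and Proposition \ref{prop: lifting} extends it to a quasi-isomorphism $\cA_1^+\to\cA_2^+$.

So $\cL(\Omega(C))$ and $\cL(\Omega(C'))$ are joined through non-negatively graded, jet-determined algebras. Use this chain to identify every $H^0$ with $C^\infty(B)$. The resulting isomorphism of Poisson algebras $C^\infty(B)\cong C^\infty(B')$ comes from a Poisson diffeomorphism. Now apply Lemma \ref{lem: functorial} to each arrow, and Proposition \ref{prop: Legendre} to the two ends.
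\end{proof}

\section{A Moser argument in degree one}\label{sec: Moser}

In this section, we show that $\cE_\pi$ determines $\cL(\cE)$ when $\cE$ is \emph{free}. By this we mean that $\cA=\Sym_BV$, where $V$ is a direct sum, possibly infinite, of modules of sections of homogeneous vector bundles of finite rank.

\begin{theorem}\label{thm: Moser}
Let $\cE$ and $\cE'$ be free $\Omega$-algebras, and let $g:\cE'_\pi\to\cE_\pi$ be an isomorphism of $\X$-algebras. Then there is an isomorphism $\cL(\cE')\to\cL(\cE)$ whose linear part is the map induced by $g$ on fibers.
\end{theorem}

Identify the two fibers by the induced map. We then have one algebra $\cA$ with two charges $S$ and $S'$, and $g$ is the identity modulo $\X^{>0}$. The proof takes four steps.

\vspace{0.2cm}
\textit{Step 1 (The shifted cotangent bundle).} Cover $B$ by finitely many open sets, each a disjoint union of coordinate balls. Over each of them $\cA$ has coordinates $x^j,y^\mu$, with momenta $\xi_j,t_\mu$. There may be infinitely many $y^\mu$, so we fix the following conventions.

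A function is a formal series in the $t_\mu$, with no restriction on which monomials occur, whose coefficients are smooth in $x$ and polynomial in $y$ and $\xi$. It defines a multivector, because a point of $\cA$ is nilpotent and involves finitely many $y^\mu$. Differential forms are series in the $t_\mu$ and $dt_\mu$ in the same sense. Vector fields are the derivations $Z$ that are continuous for coefficientwise convergence. This means that each monomial in $t$ occurs in $Z(t_\mu)$ for only finitely many $\mu$, which is exactly the condition for $dy^\mu Z(t_\mu)$ to be a one-form.

With these conventions Cartan calculus applies, $\omega$ identifies vector fields with one-forms, and $\S$\ref{subsec: charges} holds unchanged. The objects constructed below do not depend on the coordinates, and they glue because the cover is finite. Let $\fP$ denote the algebra of functions.

\vspace{0.2cm}
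\textit{Step 2 (Linearization of $Q_S$).} Let $\fV$ be the completed algebra of $\X$-linear multiderivations of $\cE_\pi$. Locally it consists of series in $t_\mu=\partial/\partial y^\mu$, with coefficients depending on $x,\zeta,y$. Write $\Theta^\mu\coloneqq Dy^\mu$. The commutator with $D_\pi$ is a differential $Q$ on $\fV$. It equals $D_\pi$ on $x,\zeta,y$, and
$$Qt_\mu=-(-1)^{|y^\mu|}\rho(\partial_\mu\Theta^\nu)\,t_\nu.$$
The pair $(\fV,Q)$, with its grading by order in $t$, depends only on the $\X$-algebra $\cE_\pi$.

Send $c\in\cE_\pi$ to the multivector $a\mapsto e_a(c)$, and an $\X$-linear derivation $Y$ to $a\mapsto e_a(Ya)$. By \eqref{eq: ea}, in coordinates this is the invertible change of variables
\begin{equation}\label{eq: change}
\zeta_j=\xi_j+\rho(\iota_j\Theta^\mu)\,t_\mu,\qquad\iota_j\coloneqq\partial/\partial\theta^j.
\end{equation}
So it defines an isomorphism $\fV\cong\fP$. We claim that it identifies $Q$ with $Q_S$.

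The charge $S$ is the value of
$$W=\pi^{kl}\zeta_k\xi_l+\rho(\Theta^\mu)\,t_\mu-\pi$$
at the critical point \eqref{eq: change}. Its derivatives in $x$ and $y$ are thus those of $W$ at fixed $\zeta$. By \eqref{eq: QS coordinates} and \eqref{eq: envelope}, the derivations $Q$ and $Q_S$ agree on $x^j$, $y^\mu$ and $t_\mu$. For $\xi_j$, remembering that $\rho$ depends on $x$, we find
\begin{align*}
Q_S\xi_j&=-\partial_j\pi^{kl}\,\zeta_k\big(\xi_l+\rho(\iota_l\Theta^\mu)t_\mu\big)-\rho(\partial_j\Theta^\nu)t_\nu+\partial_j\pi\\
&=-\partial_j\pi-\rho(\partial_j\Theta^\nu)t_\nu.
\end{align*}
On the other hand, \eqref{eq: change} gives
$$Q\xi_j=-\partial_j\pi-\rho\big(D\iota_j\Theta^\nu-\iota_j\Theta^\mu\,\partial_\mu\Theta^\nu\big)t_\nu.$$
Now $D\Theta^\nu=0$ and $[D,\iota_j]=\partial_j+\iota_j\Theta^\mu\,\partial_\mu$. So the expression in parentheses is $\partial_j\Theta^\nu$, and the claim follows.

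In the new coordinates, the Liouville form is
\begin{equation}\label{eq: Liouville}
\lambda_0=dx^j\zeta_j+dy^\mu t_\mu-dx^j\rho(\iota_j\Theta^\mu)\,t_\mu.
\end{equation}

\vspace{0.2cm}
\textit{Step 3 (Comparison of the symplectic forms).} Apply Step 2 to $\cE'$ as well, and use $g$ to identify $(\fV',Q')$ with $(\fV,Q)$. We obtain a second isomorphism $\fV\cong\fP$, which identifies $Q$ with $Q_{S'}$, and a second Liouville form $\lambda_1$ on $\fV$. Both $\omega_0=d\lambda_0$ and $\omega_1=d\lambda_1$ are $Q$-invariant, since $Q_S$ and $Q_{S'}$ are hamiltonian.

The form $\lambda_1$ has the shape \eqref{eq: Liouville} in the coordinates $y'^\nu=g(y^\nu)$ and $t'_\nu$, where $t_\mu=(\partial_\mu y'^\nu)\,t'_\nu$. Write $z^A$ for the coordinates $(x^j,\zeta_j)$. By the chain rule, $\lambda_s\coloneqq(1-s)\lambda_0+s\lambda_1$ has the form
$$\lambda_s=dx^j\zeta_j+dy^\mu t_\mu+dz^A\gamma_{A,s},$$
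with each $\gamma_{A,s}$ linear in $t$.

The form $\omega_s=d\lambda_s$ is nondegenerate. To see this, use the standard form $d(dx^j\zeta_j+dy^\mu t_\mu)$ to turn $d(dz^A\gamma_{A,s})$ into an endomorphism $N$ of the vector fields. Modulo $t$, it sends the $t$-directions to the $z$-directions, these to the $y$-directions, and the latter to zero. So $N^3$ raises the order in $t$, and $1+N$ is invertible.

Define the degree zero vector field $Z_s$ by
$$\iota_{Z_s}\omega_s=\lambda_0-\lambda_1.$$
The right-hand side is the contraction of $\omega_0-\omega_1$ with the Euler vector field $t_\mu\,\partial/\partial t_\mu$, which commutes with $Q$. It is therefore $Q$-invariant, and $[Q,Z_s]=0$.

All components of $Z_s$ vanish at $t=0$. The $dy^\mu$-component of the defining equation expresses $Z_s(t_\mu)$ as a signed sum of the terms $Z_s(z^A)\,\partial_\mu\gamma_{A,s}$, so $Z_s(t_\mu)$ is at least quadratic in $t$. Thus $Z_s$ raises the order in $t$, and its flow exists order by order. By Moser's argument, the time one flow is an automorphism of $(\fV,Q)$ that takes $\omega_1$ to $\omega_0$. It is the identity modulo $t$.

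\vspace{0.2cm}
\textit{Step 4 (Return to brackets).} Composing this flow with the two isomorphisms $\fV\cong\fP$ gives a symplectic automorphism $\Phi$ of $\fP$ which takes $Q_{S'}$ to $Q_S$. A function of degree two is determined by its hamiltonian vector field, so $\Phi(S')=S$.

Let $\cJ$ be the closed ideal generated by the momenta $\xi,t$, or equivalently by $\zeta,t$. Then $\Phi$ preserves $\cJ$ and induces the identity on $\fP/\cJ=\cA$. A function $P$ linear in the momenta is determined by the brackets $\{P,b\}$ with $b\in\cA$. Since $\Phi$ preserves brackets and $\{\cJ,\cJ\}\subset\cJ$, it follows that $\Phi(P)-P$ is at least quadratic in the momenta. So $\Phi-\mathrm{id}$ raises the order in the momenta.

Hence $\log\Phi$ is a symplectic vector field that raises this order. Its contraction with $\omega$ is a closed one-form of weight at least two in the momenta. By Euler's formula it equals $dH$, for a function $H$ of degree one and order at least two. By $\S$\ref{subsec: charges}, the flow of $\pm H$ is an isomorphism $(\cA,S')\to(\cA,S)$ with linear part the identity. This proves Theorem \ref{thm: Moser}. \qed

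\section{Minimal models}\label{sec: minimal}

In this section, we replace $\Omega(C)$ by a free $\Omega$-algebra, to which Theorem \ref{thm: Moser} applies. The first two arguments follow Sullivan's, with vector bundles in place of vector spaces.

\begin{definition}
A $\Lambda$-algebra is \emph{minimal} if its fiber is $\Sym_BV$, where $V=\bigoplus_\nu V_\nu$ is indexed by a well-ordered set, each $V_\nu$ is the module of sections of a finite rank vector bundle placed in a positive degree, and
$$DV_\nu\subset\Lambda^1\otimes_BV_\nu+\Lambda\otimes_B\Sym_BV_{<\nu},\qquad\partial V\subset\Sym_B^{\ge2}V.$$
\end{definition}

If $\cE$ is minimal, so is $\cE_\pi$.

\subsection{Existence}

\begin{proposition}\label{prop: existence}
For every gauge fibration there are a minimal $\Omega$-algebra $\cE$ and a fiberwise quasi-isomorphism $\phi:\cE\to\Omega(C)$.
\end{proposition}

\begin{proof}
For a differential graded $\Omega$-module $\Omega\otimes_BZ$, expand the differential by form degree as $\partial+D_1+D_2+\cdots$. Then $D_1$ induces a flat connection $\nabla$ on $H(Z)$, and morphisms of modules induce parallel maps. Parallel maps between vector bundles over the connected manifold $B$ have constant rank.

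Suppose that $\phi:\cE\to\Omega(C)$ is given, with $\cE$ minimal and generated by countably many $V_\nu$ of degree at most $n$. Let $\Omega\otimes_BZ$ be its cone, so that $Z=\cA[1]\oplus\Omega_p$, and assume that $H^j(Z)=0$ for $j<n$. This holds for $\cE=\Omega$ and $n=1$. Put $N\coloneqq H^n(Z)$.

Each $DV_\nu$ involves finitely many earlier indices. So $\cE$ is an increasing union of differential subalgebras, each generated by finitely many $V_\nu$. The fiber of such a subalgebra is a complex of vector bundles with $\partial$ parallel for $D_1$, so its cohomology is a flat vector bundle in each degree. The same holds for $\Omega_p$, and hence for the corresponding cones. Therefore $N$ is a direct limit of a sequence of flat vector bundles, and so an increasing union of flat subbundles. Choosing successive complements, we write $N$ as a direct sum of vector bundles for which $\nabla$ is triangular. In particular $N$ is projective.

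Choose a $C^\infty(B)$-linear map $\sigma:N\to Z^n$ that picks representing cocycles. We correct it to a chain map $(\Omega\otimes_BN,\nabla)\to\Omega\otimes_BZ$, one form degree at a time. The leading term of $D\sigma-\sigma\nabla$ is a $C^\infty(B)$-linear map into the $\partial$-cocycles of $\Omega^j\otimes_BZ^{n+1-j}$. Its values are $\partial$-exact, by the definition of $\nabla$ if $j=1$, and by hypothesis if $j\ge2$. By projectivity, a correction of $\sigma$ in form degree $j$ removes it.

The two components of $\sigma$ give maps $\kappa:N\to\cE^{n+1}$ and $N\to\Omega^n(C)$. Adjoin $N$ to the generators in degree $n$, set $Dw=\nabla w\pm\kappa(w)$ with the sign dictated by the cone, and extend $\phi$ by the second component. The chain map condition says that $D^2=0$ and $\phi D=d\phi$. The new algebra is minimal, because all of $\cA^{n+1}$ is decomposable.

Let $Z'$ be the fiber of the new cone. The quotient $Z'/Z$ begins with $N$ in degree $n-1$, and the connecting map sends $N$ isomorphically onto $H^n(Z)$. So $H^j(Z')=0$ for $j<n$, and the map $H^n(Z)\to H^n(Z')$ is zero. After repeating the construction countably many times and taking the union, $H^n$ vanishes too. We then pass to $n+1$, and finally take the union over all $n$.
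\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem: uniqueness}
Fiberwise quasi-isomorphic minimal $\X$-algebras are isomorphic.
\end{lemma}

\begin{proof}
Let $\psi:\cF_1\to\cF_2$ and $\phi:\cF\to\cF_2$ be fiberwise quasi-isomorphisms of $\X$-algebras, with $\cF$ minimal. Choose a graded real vector space $U\subset\cF_2$ complementary to the image of $\psi$. Let $\Sym(U\oplus dU)$ be the contractible free differential graded algebra on $U$. Then $\psi$ extends to a surjective fiberwise quasi-isomorphism
$$\widetilde\cF_1\coloneqq\cF_1\otimes\Sym(U\oplus dU)\longrightarrow\cF_2.$$
Its kernel $\cJ$ has a finite filtration with quotients $\X^j\otimes_B\cJ_0$, where $\cJ_0$ is the acyclic kernel on fibers.

We lift $\phi$ to $\widetilde\cF_1$ by induction on $\nu$. The component $V_\nu\to\X^1\otimes_BV_\nu$ of $D$ makes $\X\otimes_BV_\nu$ a differential graded module. Choose a $C^\infty(B)$-linear lift on $V_\nu$. Its failure to commute with the differentials is a cocycle in $\Hom_\X(\X\otimes_BV_\nu,\cJ)$. This complex is acyclic, by the filtration and the projectivity of $V_\nu$, so the lift can be corrected. Setting $U$ and $dU$ to zero then gives a fiberwise quasi-isomorphism $\phi_1:\cF\to\cF_1$.

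By this construction, a chain between two minimal algebras can be replaced by a single fiberwise quasi-isomorphism $\psi:\cF_1\to\cF_2$. Let $V^{(1)}$ and $V^{(2)}$ be their modules of generators, and apply the construction with $\phi=\mathrm{id}$. Now $U$ lies in positive degrees, and the indecomposables of the fiber of $\widetilde\cF_1$ form a complex with cohomology $V^{(1)}$. So the maps induced by $\phi_1$ and $\psi$ on indecomposables,
$$V^{(2)}\longrightarrow V^{(1)}\longrightarrow V^{(2)},$$
compose to the identity. The same reasoning applied to $\phi_1$ shows that the first map is onto. Hence both are bijective. Word length is bounded in each degree, so $\psi$ is an isomorphism on fibers. Since $\X^{>0}$ is nilpotent, $\psi$ is an isomorphism.
\end{proof}

\subsection{The minimal model of a BFV algebra}

\begin{proposition}\label{prop: model}
Let $\cE$ be a free $\Omega$-algebra, and let $\phi:\cE\to\Omega(C)$ be a fiberwise quasi-isomorphism. Then there is a quasi-isomorphism $\cL(\cE)\to\cL(\Omega(C))$.
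\end{proposition}

\begin{proof}
Let $U$ be the graded real vector space underlying $\Omega_p$, and put $\widetilde\cE\coloneqq\cE\otimes\Sym(U\oplus dU)$. This is a free $\Omega$-algebra. The inclusion $U\subset\Omega(C)$ extends $\phi$ to a fiberwise quasi-isomorphism $\widetilde\phi:\widetilde\cE\to\Omega(C)$, which maps $\Omega^{>0}\otimes U$ onto $\Omega^{>0}\otimes_B\Omega_p$. By projectivity, there is a $C^\infty(B)$-linear map of degree zero
$$\beta:V\oplus\big(C^\infty(B)\otimes dU\big)\longrightarrow\Omega^{>0}\otimes U$$
such that $\widetilde\phi(w-\beta w)\in\Omega_p$ for all $w$.

Let $g$ be the $\Omega$-linear algebra automorphism that fixes $U$ and sends $w$ to $w-\beta w$. Let $\widetilde\cE'$ be the same algebra as $\widetilde\cE$, with differential $g^{-1}Dg$. Both the inclusion $\cE\to\widetilde\cE$ and the map $\widetilde\phi g:\widetilde\cE'\to\Omega(C)$ are of the kind considered in Remark \ref{rem: strict}. Applying Theorem \ref{thm: Moser} to $g$, we obtain quasi-isomorphisms
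\[\cL(\cE)\longrightarrow\cL(\widetilde\cE)\cong\cL(\widetilde\cE')\longrightarrow\cL(\Omega(C)).\qedhere\]
\end{proof}

For $\cE$ as in Proposition \ref{prop: existence}, we call $\cL(\cE)$ a \emph{minimal model} of $\cK$. It is non-negatively graded and jet-determined, and it is equivalent to $\cK$ through
\begin{equation}\label{eq: roof}
\cK\longrightarrow\cL(\Omega(C))\longleftarrow\cL(\cE).
\end{equation}

\section{The homotopy type of Poisson reduction}\label{sec: type}

In this section, we prove the theorems of the introduction and work out some special cases.

\subsection{The classification}
The following statement contains Theorem \ref{thm: main}. It also shows that the minimal model is unique up to isomorphism.

\begin{theorem}\label{thm: classification}
For BFV algebras $\cK$ and $\cK'$, with minimal models $\cL(\cE)$ and $\cL(\cE')$, the following are equivalent:
\begin{enumerate}[(a)]
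\item $\cK$ and $\cK'$ are equivalent;
\item under some Poisson diffeomorphism $B\cong B'$, the $\X$-algebras $\Omega(C)_\pi$ and $\Omega(C')_{\pi'}$ are fiberwise quasi-isomorphic;
\item under some Poisson diffeomorphism $B\cong B'$, the $\X$-algebras $\cE_\pi$ and $\cE'_{\pi'}$ are isomorphic;
\item the homotopy Poisson algebras $\cL(\cE)$ and $\cL(\cE')$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Proposition \ref{prop: necessity}. Base change does not alter fibers, so $\cE_\pi\to\Omega(C)_\pi$ is a fiberwise quasi-isomorphism, and likewise for $\cE'$. Thus (b)$\Rightarrow$(c) follows from Lemma \ref{lem: uniqueness}. The implication (c)$\Rightarrow$(d) is Theorem \ref{thm: Moser}, and (d)$\Rightarrow$(a) follows from \eqref{eq: roof}.
\end{proof}

\subsection{Coisotropic submanifolds of symplectic manifolds}
Say that two gauge fibrations over $B$ have the same \emph{fiberwise real homotopy type} if their de Rham algebras are fiberwise quasi-isomorphic $\Omega$-algebras. The total spaces then have quasi-isomorphic de Rham algebras, because the filtration by $\Omega^{\ge j}$ is finite. When $B$ is symplectic, $\rho$ is an isomorphism, and Theorem \ref{thm: classification} gives the following.

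\begin{corollary}
Let $C$ and $C'$ be coisotropic submanifolds of symplectic manifolds, whose characteristic foliations are gauge fibrations. Their BFV algebras are equivalent if and only if there is a symplectomorphism of the reduced spaces under which the two fibrations have the same fiberwise real homotopy type. In particular, the BFV algebra determines the real cohomology ring of $C$.
\end{corollary}

One consequence is that the $L_\infty$-algebra governing the formal deformations of $C$ (\cite{OP}) depends, up to quasi-isomorphism, only on the reduced symplectic manifold and on this homotopy type.

\subsection{Generalized hamiltonian reduction}
We prove Theorem \ref{thm: groups} for any BFV algebra $\cK$ whose gauge fibration is a principal bundle with connected structure group $G$. Besides $\cK_{\g,\h}$, this covers the models in \cite{Carvalho} for free and proper Lie bialgebra and quasi-Poisson actions, and for group-valued moment maps.

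Let $K\subset G$ be a maximal compact subgroup. The bundle $C$ reduces to a $K$-bundle $C_K$, and it retracts fiberwise onto $C_K$ because $G\cong K\times\bR^n$ as a $K$-space. We use the following classical facts (\cite{GHV}). The invariant polynomials on the Lie algebra of $K$ are freely generated by homogeneous elements, of degrees $m_1,\dots,m_r$. A connection on $C_K$ associates to them closed forms $c_\alpha\in\Omega^{2m_\alpha}(B)$, together with transgression forms $\tau_\alpha$ satisfying $d\tau_\alpha=p^*c_\alpha$. The $\tau_\alpha$ restrict to free generators of the cohomology of each fiber.

We pull the $\tau_\alpha$ back to $C$. Then $\eta_\alpha\mapsto\tau_\alpha$ defines a fiberwise quasi-isomorphism to $\Omega(C)$ from the minimal algebra
$$\cE=\Omega\otimes\textstyle\bigwedge(\eta_1,\dots,\eta_r),\qquad D\eta_\alpha=c_\alpha.$$

\begin{proof}[Proof of Theorem \ref{thm: groups}]
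Let $t_\alpha$ be the momentum of $\eta_\alpha$, and regard multivector fields on $B$ as functions of odd variables. Completing the square in $W$, the charge of $\cL(\cE)$ is
\begin{equation}\label{eq: minimal charge}
S=\pi(\xi)-\pi(\zeta-\xi)+\sum_\alpha\rho(c_\alpha)(\zeta)\,t_\alpha,\qquad\text{where}\quad\zeta_j=\xi_j+\sum_\alpha\rho(\iota_jc_\alpha)(\zeta)\,t_\alpha.
\end{equation}
In particular
$$S=\pi(\xi)+\sum_\alpha\rho(c_\alpha)(\xi)\,t_\alpha+O(t^2).$$
Together with \eqref{eq: roof}, this gives (1). Since $\cE_\pi$ is the Koszul algebra in the statement, (2) is the equivalence of (a) and (c) in Theorem \ref{thm: classification}.

For (3), note that $S-\pi(\xi)$ is at least cubic in the momenta. So the graded Poisson algebra $H(\cK)$ has charge $\pi(\xi)$. It is therefore $\cL(\cE^0)$, where $\cE^0$ is the minimal algebra of the trivial bundle $B\times G$, with $D\eta_\alpha=0$. Thus $\cK$ is formal if and only if it is equivalent to $\cL(\Omega(B\times G))$.

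If it is, then $\cE_\pi\cong\cE^0_\pi$ under some Poisson diffeomorphism of $B$. So the map $H_\pi(B)\to H(\cE_\pi)$ is injective. It kills $[\rho(c_\alpha)]$, and hence these classes vanish. Conversely, if $\rho(c_\alpha)=d_\pi Y_\alpha$, then $\eta_\alpha\mapsto\eta_\alpha-Y_\alpha$ defines an isomorphism $\cE^0_\pi\to\cE_\pi$, and Theorem \ref{thm: Moser} applies.
\end{proof}

\subsection{Torus actions}
If $G$ is a torus, the $t_\alpha$ have degree zero and \eqref{eq: minimal charge} is a formal family of Poisson structures on $B$. For symplectic $B$, with $\rho(\omega_B)=\pi$, it is the family defined by the forms $\omega_B-\sum t_\alpha c_\alpha$. So the higher brackets at one level reproduce the Duistermaat-Heckman variation of the reduced form at nearby levels (\cite{DH}). The classification takes the following form.

\begin{corollary}
Two BFV algebras whose gauge fibrations are principal $T^r$-bundles are equivalent if and only if, under some Poisson diffeomorphism of the bases,
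$$[\rho(c'_\alpha)]=\sum_\beta a_{\alpha\beta}\,[\rho(c_\beta)]\quad\text{in }H^2_\pi(B)$$
for an invertible matrix $(a_{\alpha\beta})$ of Casimir functions. For symplectic $B$, this means that the Chern classes of the two bundles span the same subspace of $H^2(B;\bR)$.
\end{corollary}

\begin{proof}
For degree reasons, an isomorphism $\cE'_\pi\to\cE_\pi$ has the form $\eta'_\alpha\mapsto\sum_\beta a_{\alpha\beta}\eta_\beta+Y_\alpha$, with $(a_{\alpha\beta})$ an invertible matrix of functions and $Y_\alpha\in\X^1$. It commutes with the differentials exactly when $d_\pi a_{\alpha\beta}=0$ and $\rho(c'_\alpha)=\sum_\beta a_{\alpha\beta}\rho(c_\beta)+d_\pi Y_\alpha$.
\end{proof}

\subsection{The classical hamiltonian case}
Although $\cK_{\g,\h}$ may have infinitely many brackets, its equivalence class already occurs for an ordinary moment map.

\begin{proposition}\label{prop: strict}
Every principal $G$-bundle $C\to B$ over a Poisson manifold, with $G$ and $B$ connected, is the zero level of a hamiltonian $G$-action with reduced space $(B,\pi)$. Consequently, every BFV algebra with this gauge fibration and this reduced structure is equivalent to a Kostant-Sternberg algebra.
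\end{proposition}

\begin{proof}
We use the usual coupling construction (compare \cite{CZ1}). Let $\vartheta$ be a principal connection, and let $\mu:C\times\g^*\to\g^*$ and $q:C\times\g^*\to B$ be the projections. Pull back the graph of $\pi$ along $q$, and gauge transform this Dirac structure by $d\langle\mu,\vartheta\rangle$.

Along $\mu=0$, this two-form is nondegenerate on $\ker dq$, and its kernel is the horizontal distribution. So the Dirac structure is Poisson on an invariant neighborhood of $C\times\{0\}$, and it reduces to $\pi$. The contraction of $d\langle\mu,\vartheta\rangle$ with the generator of $u\in\g$ is $-d\langle\mu,u\rangle$, so $\mu$ is a moment map up to sign. The last assertion follows from Corollary \ref{cor: normal form}.
\end{proof}

By Proposition \ref{prop: strict}, each of the following examples is realized by a Kostant-Sternberg algebra.

\begin{example}
For the Hopf bundle over $\mathbb{CP}^n$, with $n\geq1$, the class $[\rho(c_1)]$ is nonzero. So the BFV algebra of the circle reduction of $\mathbb C^{n+1}$ is not formal. It has the same graded Poisson algebra as cohomology as the BFV algebra of the trivial circle bundle, and the ternary bracket distinguishes the two.
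\end{example}

\begin{example}
The first obstruction to formality can have arbitrarily high arity. For $m\ge2$, take an $SU(m)$-bundle over $S^{2m}$ with nonzero top Chern class, and pull it back to a symplectic torus $T^{2m}$ by a map of degree one. The lower Chern-Weil forms are exact, so we can make them zero by modifying the $\tau_\alpha$. By \eqref{eq: minimal charge}, the minimal model then has $\ell_k=0$ for $3\le k\le2m$. It is not formal.
\end{example}

\begin{example}
Formality depends on the Poisson structure, and not only on the bundle and the symplectic foliation. Let $B=S^2\times\bR$ and $\pi=h(s)\pi_0$, where $h>0$ and $\pi_0$ is inverse to an area form. Let $C=S^3\times\bR$ be the Hopf bundle. Up to a nonzero constant, $\rho(c_1)=h^2\pi_0$.

For $Y=u\,\partial_s+Y'$, with $Y'$ tangent to the spheres, the $\pi_0$-component of $d_\pi Y$ is $h\operatorname{div}Y'-uh'$. If $h'$ never vanishes, then $Y=-(h^2/h')\,\partial_s$ satisfies $d_\pi Y=h^2\pi_0$. If $h'(s_0)=0$, integration over $S^2\times\{s_0\}$ shows that no such $Y$ exists. So the BFV algebra is formal exactly when the symplectic area of the leaves has no critical point.
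\end{example}

\end{document}
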